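\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathcal B}}

\title{A short proof of the existence of standing pulses\\ in a skew-gradient system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Activator-inhibitor systems can sustain stationary, localized spikes. Choi and Lee proved that such pulses exist for a FitzHugh-Nagumo system with a cubic inhibitor term when the activator diffuses slowly. We give a one-page proof of their theorem, for a larger range of parameters, by a single application of the implicit function theorem in which the parameter is the Green's function of the linear part. We also recover the qualitative properties they established. A separate short argument shows that their constrained energy minimizer is a second standing pulse.
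\end{abstract}

\section{Introduction}

When a slowly diffusing activator produces its own rapidly diffusing inhibitor, an excited region may neither spread nor collapse. The resulting standing pulse is one of the basic patterns of reaction-diffusion theory. This paper concerns such pulses for
\[
u_t=du_{xx}+f(u)-v,\qquad \tau v_t=v_{xx}-\gamma v-v^3+u,
\]
where $f(u)=u(1-u)(u-\beta)$, $0<\beta<1/2$, and $d,\tau,\gamma>0$. Set
\[
F(u)=-\int_0^u f(s)\,ds,\qquad P(u,v)=F(u)+uv-\frac{\gamma}{2}v^2-\frac14v^4 .
\]
The two reaction terms are $-P_u$ and $P_v$, so the system is skew-gradient in the sense of \citet{Y}. By a \emph{standing pulse} we mean a nonzero, even, $C^\infty$ solution on $\R$ of
\begin{equation}\label{steady}
\begin{cases}
du''+f(u)-v=0,\\
v''-\gamma v-v^3+u=0,
\end{cases}
\end{equation}
which decays exponentially as $|x|\to\infty$.

Without the term $v^3$ these are the stationary FitzHugh-Nagumo equations, whose pulses were studied by \citet{KT}, \citet{EHT} and \citet{Do}, among others. For small $d$, \citet{WW} built standing waves from spikes of the scalar equation, and \citet{CC12} found a sign-changing pulse by constrained minimization. \citet{CL} carried the latter method over to \eqref{steady}, and obtained a standing pulse for $\beta\in(1/3,1/2)$, $\gamma$ below a threshold $\gamma_1(\beta)$, and $d$ small. Their proof requires a calculus for the nonlinear map $u\mapsto v$, estimates of two nonlocal terms, and the removal of four constraints on $u$. We know of no other proof of their theorem. Stability criteria for pulses of \eqref{steady} have since been given by \citet{LXY}.

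Our main purpose is a short proof of the following statement. It contains Theorem~1.1 of \citet{CL}, and dispenses with the restrictions $\beta>1/3$ and $\gamma<\gamma_1$.

\begin{thm}\label{theorem1}
For every $\beta\in(0,1/2)$ and every $\gamma>0$ there is a $d_1=d_1(\beta,\gamma)>0$ such that \eqref{steady} has a standing pulse $(u_0,v_0)$ whenever $0<d<d_1$.
\end{thm}

On the scale $x=\sqrt d\,y$, the pulse is a perturbation of $(Q,0)$, where $Q$ is the ground state of $Q''+f(Q)=0$. Starting from $Q$ is familiar from the linear case, as in \citet{WW}. The scheme of inverting a Fourier multiplier and perturbing a nondegenerate fixed point is that of \citet{FP}; see also \citet{ST}. The obstacle here is that the multipliers do not converge uniformly as $d\to0$. Their kernels do converge in $H^1$, however, and this suffices because the nonlinear terms lie in $L^1$.

The next theorem gives all the properties listed in Theorem~1.2 of \citet{CL}. Put $d_*=(\gamma+2/\beta)^{-2}$.

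\begin{thm}\label{theorem2}
Let $d\le d_*$, and let $(u_0,v_0)$ be a standing pulse such that
\begin{equation}\label{onecross}
u_0\le1,\qquad u_0(0)>\beta,\qquad u_0=\beta\ \text{ at exactly one point } x_1 \text{ of } (0,\infty).
\end{equation}
Then
\begin{enumerate}[(i)]\itemsep=0.25mm
\item $u_0$ has exactly one zero $x_2$ in $(0,\infty)$, and $x_2>x_1$;
\item $u_0>\beta$ on $[0,x_1)$, $0<u_0<\beta$ on $(x_1,x_2)$, and $u_0<0$ on $(x_2,\infty)$;
\item $u_0'<0$ on the closed interval $[x_1,x_2]$;
\item $u_0$ has exactly one critical point in $[x_1,\infty)$; it lies in $(x_2,\infty)$ and is a negative global minimum;
\item $v_0>0$ everywhere.
\end{enumerate}
The pulses constructed for Theorem~\ref{theorem1} satisfy these hypotheses if $d_1$ is chosen small enough.
\end{thm}

Our pulse has positive energy, so it differs from the minimizer through which Choi and Lee prove these statements. For completeness we recover that solution too. Let $X$ be the space of real even functions in $H^1(\R)$, and define
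\begin{gather*}
L(u,z)=\int_\R\Big\{\frac d2u'^2-\frac12z'^2+P(u,z)\Big\}\,dx,\qquad J(u)=\max_{z\in X}L(u,z),\\
\B=\{u\in X:\ \text{for some }\ell\ge0,\ u\ge\beta\text{ on }\{|x|<\ell\}\text{ and }u\le\beta\text{ on }\{|x|>\ell\}\}.
\end{gather*}
The maximizing $z$ exists and is unique, since $L(u,\cdot)$ is continuous and strongly concave.

\begin{thm}\label{theorem3}
Let $0<\gamma<2(\beta+F(\beta))-1/2$. For all small $d$, the functional $J$ attains a negative minimum on $\B$. If $u_0$ is any minimizer and $v_0$ maximizes $L(u_0,\cdot)$, then $(u_0,v_0)$ is a standing pulse satisfying \eqref{onecross}.
\end{thm}

Section~\ref{sec_exist} contains the entire proof of Theorem~\ref{theorem1}. Section~\ref{sec_positive} derives Theorem~\ref{theorem2} from convexity and the maximum principle. Section~\ref{sec_var}, on which neither of these results depends, proves Theorem~\ref{theorem3}. No result of \citet{CL} is used.

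\section{Existence of a standing pulse}\label{sec_exist}

We first record two standard facts. Since $F>0$ on $(0,\beta]$, $F'<0$ on $(\beta,1)$ and $F(1)=(2\beta-1)/12<0$, the function $F$ has a unique zero $\beta_1\in(\beta,1)$. Let $Q$ solve
\[
Q''+f(Q)=0,\qquad Q(0)=\beta_1,\quad Q'(0)=0 .
\]
Then $Q'^2=2F(Q)$. As $F$ has a simple zero at $\beta_1$ and a double zero at $0$, the function $Q$ is even and positive, $Q'<0$ on $(0,\infty)$, and $Q,Q'$ decay exponentially.

\begin{lem}\label{nondeg}
If $\varphi\in H^2(\R)$ is even and $\varphi''+f'(Q)\varphi=0$, then $\varphi=0$.
\end{lem}

\begin{proof}
Since $Q'$ solves the same equation, $\varphi Q''-\varphi'Q'$ is constant. It vanishes at infinity and equals $-\varphi(0)f(\beta_1)$ at $0$. Thus $\varphi(0)=\varphi'(0)=0$.
\end{proof}

\begin{lem}\label{decay}
A nonzero weak solution $(u,v)\in X^2$ of \eqref{steady} is a standing pulse.
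\end{lem}

\begin{proof}
By the equations, $u$ and $v$ lie in every $H^m(\R)$. Hence they are smooth and $(u,u',v,v')\to0$ at infinity. The characteristic equation of \eqref{steady} at the origin, $(\beta-d\mu^2)(\gamma-\mu^2)+1=0$, has no root $\mu\in i\R$. By the stable manifold theorem, an orbit that converges to a hyperbolic equilibrium does so exponentially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem1}]
\textit{Step 1: The Green's function.}
Write $f(u)=-\beta u+n(u)$, where $n(u)=u^2(1+\beta-u)$. For $W(y)=(U,V)(y)=(u,v)(\sqrt d\,y)$, system \eqref{steady} reads
\begin{equation}\label{scaled}
\begin{pmatrix}\beta-\partial_y^2&1\\-1&\gamma-d^{-1}\partial_y^2\end{pmatrix}W=N(W),
\qquad N(W)=\begin{pmatrix}n(U)\\-V^3\end{pmatrix}.
\end{equation}
The Fourier symbol of the operator on the left has the inverse
\[
M_d(\xi)=\frac1{\xi^2+\beta+k}\begin{pmatrix}1&-k\\ k&k(\xi^2+\beta)\end{pmatrix},
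\qquad k=\frac1{\gamma+\xi^2/d}.
\]
For $d\le1$ we have $0<k\le(\gamma+\xi^2)^{-1}$, so $|M_d(\xi)|\le C/(1+\xi^2)$ with $C$ independent of $d$. For each $\xi\ne0$ we have $k\to0$ as $d\to0$, so
\[
M_d(\xi)\to M_0(\xi):=\begin{pmatrix}(\xi^2+\beta)^{-1}&0\\0&0\end{pmatrix}.
\]
By dominated convergence, $\int(1+\xi^2)|M_d-M_0|^2\,d\xi\to0$. Let $K_d$, $d\ge0$, be the inverse Fourier transform of $M_d$. It is real and even, and Plancherel's theorem gives
\begin{equation}\label{kernel}
K_d\to K_0\quad\text{in }X^{2\times2}\quad\text{as }d\to0 .
\end{equation}

\textit{Step 2: The implicit function theorem.}
Every term of $N$ is quadratic or cubic, and $H^1\subset L^2\cap L^\infty$. Hence $N$ is a continuous polynomial map from $X^2$ to $L^1(\R)^2$. By Young's inequality $\|K*h\|_{H^1}\le\|K\|_{H^1}\|h\|_{L^1}$, the map
\[
T:X^{2\times2}\times X^2\to X^2,\qquad T(K,W)=W-K*N(W),
\]
is smooth. The equation for $Q$ says that $T(K_0,(Q,0))=0$. At this point
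\[
D_WT\,(\varphi,\chi)=\big(\varphi-(\beta-\partial_y^2)^{-1}(n'(Q)\varphi),\ \chi\big).
\]
Since $n'(Q)$ vanishes at infinity, multiplication by it is compact from $H^1$ to $L^2$. Thus $D_WT$ is the identity minus a compact operator. It is injective by Lemma~\ref{nondeg}, and therefore invertible.

The implicit function theorem now gives a continuous map $K\mapsto W(K)$, defined near $K_0$, with $W(K_0)=(Q,0)$ and $T(K,W(K))=0$. By \eqref{kernel}, $W_d=(U_d,V_d):=W(K_d)$ is defined for all small $d$, and
\begin{equation}\label{limit}
(U_d,V_d)\to(Q,0)\quad\text{in }X^2\quad\text{as }d\to0 .
\end{equation}
In particular $W_d\ne0$ for small $d$. Taking Fourier transforms in $W_d=K_d*N(W_d)$ gives \eqref{scaled}. By Lemma~\ref{decay}, $(u_0,v_0)(x)=W_d(x/\sqrt d)$ is a standing pulse.
\end{proof}

\section{Positivity of $v_0$ and the profile of $u_0$}\label{sec_positive}

As in \citet{CC15} and \citet{CL}, positivity comes from combining the two equations along a left eigenvector of the linear part. We allow an inequality in the second equation, for use in Section~\ref{sec_var}.

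\begin{lem}\label{positive}
Let $d\le d_*$. Suppose that $u,v\in X$, $u\not\equiv0$, $u\le1$, and that
\[
du''=v-f(u),\qquad v''\le\gamma v+v^3-u
\]
in the sense of distributions. Then $v>0$ on $\R$.
\end{lem}

\begin{proof}
The quadratic $d\alpha(\alpha+\gamma)-\beta\alpha+1$ is positive at $\alpha=1/\beta$ and, because $d\le d_*$, nonpositive at $\alpha=2/\beta$. Let $\alpha>1$ be a root. Then $\lambda:=\beta/d-\alpha=\gamma+1/(d\alpha)$ is positive, and $\psi=u+\alpha v$ satisfies
\[
\psi''\le\lambda\psi+\alpha v^3-n(u)/d .
\]
Where $\psi<0$ we have $\alpha v^3\le n(u)/d$. Indeed, if $v\le0$ this holds because $n(u)\ge0$. If $v>0$, then $u<-\alpha v<0$ and $n(u)\ge|u|^3\ge\alpha^3v^3\ge d\alpha v^3$. Thus $\psi$ is concave on any component of $\{\psi<0\}$ and tends to $0$ at both of its ends. No such component can exist, so $\psi\ge0$.

It follows that $v''\le(\gamma+\alpha+v^2)v$, and the same concavity argument gives $v\ge0$. By the strong maximum principle, either $v>0$ or $v\equiv0$. In the second case the inequality assumed for $v''$ gives $u\le0$, while $u=\psi\ge0$. This contradicts $u\not\equiv0$.
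\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem2}]
We drop the subscript $0$. Lemma~\ref{positive} gives (v). At a maximum of $v$ we have $\gamma v+v^3\le u\le1$, so $0<v<1$. By \eqref{onecross}, $u>\beta$ on $[0,x_1)$ and $u<\beta$ on $(x_1,\infty)$. Moreover
\begin{equation}\label{convex}
du''=v-f(u)\ge v>0\quad\text{wherever }0\le u\le\beta .
\end{equation}
If $u\ge0$ and $u'\ge0$ at some point of $[x_1,\infty)$, then by \eqref{convex} $u$ would be increasing and convex from that point until it exceeded $\beta$. Hence $u'<0$ at every point of $[x_1,\infty)$ where $u\ge0$. This proves (i)--(iii), provided that $u$ has a zero.

Suppose it has none. Put $\Gamma=\gamma+1$ and $w=u-\Gamma v$. Then $v''\le-w$, and on $[x_1,\infty)$
\[
w''\ge(1/d-\Gamma^2)v+\Gamma u>0
\]
by \eqref{convex} and $d\le d_*$. A convex function that tends to $0$ at $+\infty$ is nonnegative. Thus $w\ge0$ on $[x_1,\infty)$. Then $-v$ is convex there, so $-v\ge0$, contrary to (v).

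For (iv) we differentiate the first equation, as in \citet{CL}. On $[x_2,\infty)$ we have $v''>0$, hence $v'<0$, and also $f'(u)<0$. So $p=u'$ satisfies
\[
dp''=v'-f'(u)p<0\quad\text{wherever }p\le0 .
\]
If $p=0$ and $p'\le0$ at some point of $(x_2,\infty)$, then $p$ would be negative, decreasing and concave from there on, which contradicts $p\to0$. Every critical point of $u$ in $(x_2,\infty)$ is therefore a strict local minimum, so there is at most one. There is one, because $u<0$ on this interval and $u\to0$ at both ends.

Finally, consider the pulses of Section~\ref{sec_exist}. By \eqref{limit}, both $U_d-Q$ and $(U_d-Q)''=V_d-f(U_d)+f(Q)$ tend to $0$ uniformly, and hence so does $(U_d-Q)'$. Since $\beta<Q(0)=\max Q<1$ and $Q'<0$ on $(0,\infty)$, condition \eqref{onecross} holds for small $d$.
\end{proof}

\section{On the constrained minimizer}\label{sec_var}

In this section $\gamma<2(\beta+F(\beta))-1/2$, which means that $P(\beta,1)>0$. As $P(\beta,0)>0$ and $P(\beta,\cdot)$ is concave,
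\begin{equation}\label{Ppos}
P(\beta,z)>0\quad\text{for }0\le z\le1 .
\end{equation}
Restricting the number of crossings, and using the Hamiltonian to exclude tangency to the level $\beta$, are ideas from \citet{CC12} and \citet{CL}. The description of $J$ as a maximum appears, for the linear inhibitor, in \citet{CS}. We shorten the argument in two ways. We derive the Hamiltonian identity by reparametrizing $x$, before any regularity is known. We also build the sign of $v$ into the problem by working with
\[
J_+(u)=\max\{L(u,z):z\in X,\ z\ge0\}\le J(u).
\]

\begin{lem}\label{minimum}
$J_+$ attains its infimum on $\B$, and the infimum is negative for small $d$.
\end{lem}

\begin{proof}
For $s\ge\beta$, the function $P(s,1)$ has derivative $1-f(s)>0$, so it is positive. In view of the quartic growth of $F$, there are $c,C>0$ such that
\[
P(s,1)\ge cs^2\ \ (s\ge\beta),\quad P(s,0)\ge cs^2\ \ (s\le\beta),\quad P(s,z)\ge cs^2-C\ \ (0\le z\le1).
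\]
For $u\in\B$, the choice $z=\min\{1,(\ell-|x|)^+\}$ then gives
\[
J_+(u)\ge\int_\R\Big\{\frac d2u'^2+cu^2\Big\}\,dx-2C-1 .
\]
So a minimizing sequence $u_j$ is bounded in $X$. The corresponding $\ell_j$ are bounded too, as $2\beta^2\ell_j\le\|u_j\|_{L^2}^2$. Along a subsequence, $\ell_j\to\ell$ and $u_j\to u$ weakly in $X$ and locally uniformly, whence $u\in\B$. Since $F(u_j)\ge0$ outside a fixed bounded interval, Fatou's lemma gives $L(u,z)\le\liminf L(u_j,z)\le\inf_\B J_+$ for each $z\ge0$ in $X$. Thus $u$ is a minimizer.

Since $F(1)<0$, a wide trapezoid $q\in\B$ of height $1$ has $E(q):=\int\{q'^2/2+F(q)\}<0$. For $q_d=q(\cdot/\sqrt d)$, the embedding $H^1\subset L^\infty$ gives, with $c'>0$ depending only on $\gamma$,
\[
L(q_d,z)\le\sqrt d\,E(q)+\sqrt d\,\|q\|_{L^1}\|z\|_{L^\infty}-c'\|z\|_{L^\infty}^2 .
\]
Hence $J_+(q_d)\le\sqrt d\,E(q)+O(d)<0$ for small $d$.
\end{proof}

Fix $d\le d_*$ for which this infimum is negative. Let $u$ be a minimizer, $\ell$ a corresponding length, and $v\ge0$ the function with $J_+(u)=L(u,v)$. Since $\int F(u)\le L(u,0)\le J_+(u)<0$, we have $\ell>0$.

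\begin{lem}\label{variation}
In the sense of distributions,
\begin{enumerate}[(i)]\itemsep=0.25mm
\item $v''\le\gamma v+v^3-u$ on $\R$, with equality on $\{v>0\}$;
\item $du''+f(u)-v$ is nonpositive on $\{|x|<\ell\}$, nonnegative on $\{|x|>\ell\}$, and zero on $\{u\ne\beta\}$;
\item $\frac d2u'^2=\frac12v'^2+P(u,v)$ on $\R$.
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry it suffices to use even test functions. Statement (i) follows from the maximality of $v$. For the rest we differentiate the maximum, in the manner of \citet{Da}.

Let $\varphi,\eta\in C_c^\infty(\R)$ be even, with $u+t\varphi\in\B$ for small $t>0$. Set $\rho=1+t\eta$ and $h(x)=\int_0^x\rho$. Composition with $h^{-1}$ maps each of $\B$ and $\{z\in X:z\ge0\}$ onto itself. Therefore $L_0(v)\le\max_{z\ge0}L_t(z)$, where
\begin{align*}
L_t(z)&:=L\big((u+t\varphi)\circ h^{-1},z\circ h^{-1}\big)\\
&\phantom{:}=\int_\R\Big\{\frac{d(u'+t\varphi')^2-z'^2}{2\rho}+\rho\,P(u+t\varphi,z)\Big\}\,dx .
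\end{align*}
The functionals $L_t$ are strongly concave, uniformly for small $t$. Also $\|DL_t(v)-DL_0(v)\|_{X^*}\le Ct$, and $DL_0(v)(z-v)\le0$ for $z\ge0$. So for every $z\ge0$,
\[
L_t(z)\le L_t(v)+Ct\|z-v\|_{H^1}-c\|z-v\|_{H^1}^2\le L_t(v)+\frac{C^2t^2}{4c},
\]
with $c,C>0$ independent of $t$ and $z$. It follows that $\frac{\partial}{\partial t}L_t(v)\ge0$ at $t=0$, that is,
\[
\int_\R\{du'\varphi'+(v-f(u))\varphi\}\,dx+\int_\R\eta\Big\{\frac12v'^2-\frac d2u'^2+P(u,v)\Big\}\,dx\ge0 .
\]
Taking $\eta=0$ gives (ii). Taking $\varphi=0$ and $\eta$ arbitrary gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem3}]
We refer to the parts of Lemma~\ref{variation}. At a maximum of $u$ with value above $1$, (ii) would give $u''>0$. Hence $u\le1$, and (i) gives $v\le1$ in the same way. By (iii) and \eqref{Ppos}, $|u'|$ is bounded away from zero almost everywhere near any point $x_0$ with $u(x_0)=\beta$.

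Suppose that $|x_0|<\ell$. By (ii), $u''$ is bounded above near $x_0$, so $u'$ has one-sided limits with $u'(x_0+)\le u'(x_0-)$. As $x_0$ is a local minimum, both limits vanish, a contradiction. The same argument for $-u$ excludes $|x_0|>\ell$. Thus $u=\beta$ only at $\pm\ell$, which gives \eqref{onecross}.

If $v(\ell)=0$, then (i) would make $v$ strictly concave near a minimum. So $v(\ell)>0$, and $v$ is $C^2$ near $\ell$. By (ii), $u''$ is bounded on each side of $\ell$, so the limits $u'(\ell\pm)$ exist. They are nonpositive and, by (iii), have equal squares. Hence $u\in C^1$, and the first equation of \eqref{steady} holds on $\R$. Lemma~\ref{positive} now gives $v>0$, so the second equation holds by (i). By Lemma~\ref{decay}, $(u,v)$ is a standing pulse.

Being a critical point of the concave functional $L(u,\cdot)$, the function $v$ maximizes it over all of $X$. So $J(u)=J_+(u)$. Since $J_+\le J$, the two functionals have the same minimum on $\B$, and every minimizer of $J$ is one of the minimizers of $J_+$ just treated.
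\end{proof}

\begin{remark}
The range of $\gamma$ in Theorem~\ref{theorem3} contains that of \citet{CL}, and $J$ is twice their half-line energy. Their admissible functions are those $u\in\B$ which change sign at most once on $(0,\infty)$, from positive to negative, and satisfy $-(M+1)\le u\le1$, where $f\ge1+1/\gamma$ on $(-\infty,-M]$. Our minimizers belong to this class, by Theorem~\ref{theorem2} and because $f(u)\le v\le1$ at a minimum of $u$. So for small $d$ the two problems have the same minimizers. In contrast, the pulse of Section~\ref{sec_exist} has $J(u_0)\ge L(u_0,0)=\sqrt d\,E(U_d)>0$, since $E(U_d)\to E(Q)=\int Q'^2$. In this range \eqref{steady} therefore has at least two standing pulses with properties (i)--(v) of Theorem~\ref{theorem2}. We make no claim about their stability.
\end{remark}

\end{document}
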